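# Polynomial gaps in the polynomial Roth theorem for corners in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Guo proved that every set of measure $\varepsilon$ in the unit square contains a corner $(x,y)$, $(x+P_1(t),y)$, $(x,y+P_2(t))$ with $t\ge\exp(-\exp(C\varepsilon^{-6}))$. We prove that one can take $t\ge\varepsilon^C$ if and only if $P_1$ and $P_2$ vanish to different orders at the origin. When the orders agree we prove a quasi-polynomial bound, except in one resonant case, where we obtain a single exponential.

## 1. Introduction

Let $P_1,P_2$ be linearly independent real polynomials with zero constant term. A *corner with gap $t$* is a triple
$$z,\qquad z+P_1(t)e_1,\qquad z+P_2(t)e_2$$
in $\mathbb R^2$. For measurable $S\subset[0,1]^2$, let $\mathcal C_S(t)$ be the measure of the set of $z$ for which this triple lies in $S$. To exclude degenerate corners, fix $t_*>0$ such that $P_1,P_2$ have no common zero in $(0,t_*]$. Put
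$$\Lambda_r(S)=\int_1^2\mathcal C_S(rt)\,dt,\qquad \delta(\varepsilon)=\inf_{|S|\ge\varepsilon}\ \sup\{t\in(0,t_*]:\mathcal C_S(t)>0\}.$$

### Previous results

Bourgain [2] introduced such gap estimates for the pattern $x,x+t,x+t^2$ on the line. Christ, Durcik and Roos [5] proved a doubly exponential bound for corners with $(P_1,P_2)=(t,t^2)$. Chen and Guo [3, Theorem 1.1] obtained the gap $\exp(-\exp(C\varepsilon^{-6}))$ for every pair, and Chen and Miao [4] extended this to large squares.

Hsu and Lin [9] treated more general curves and noted that, under an additional hypothesis, one exponentiation can be removed. Single exponential bounds for related patterns appear in [6] and [12]. To our knowledge, no bound for corners better than $\exp(-\varepsilon^{-C})$ was known for any linearly independent pair.

### New results

Let $\sigma_i$ be the order of vanishing of $P_i$ at $0$, where $P_3=P_2-c_0P_1$. Here $c_0=0$ if $\sigma_1\ne\sigma_2$. If $\sigma_1=\sigma_2$, then $c_0\ne0$ is the constant for which $\sigma_3>\sigma_1$. Thus always $\sigma_3\neq\sigma_1$. There are three cases:

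* **(A)** $\sigma_1\ne\sigma_2$, for example $(t,t^2)$.
* **(B)** $\sigma_1=\sigma_2$ and $\sigma_3\ne2\sigma_1$, for example $(t,t+t^3)$.
* **(C)** $\sigma_1=\sigma_2$ and $\sigma_3=2\sigma_1$, for example $(t,t+t^2)$.

**Theorem 1.** *There are $c,C>0$, depending only on $P_1,P_2,t_*$, such that for all sufficiently small $\varepsilon$,*
$$\begin{aligned}
\varepsilon^{C}&\le\delta(\varepsilon)\le\varepsilon^{c}&&\text{in case (A)},\\
\exp(-C\log^{601}(1/\varepsilon))&\le\delta(\varepsilon)\le\exp(-c\log^2(1/\varepsilon))&&\text{in case (B)},\\
\exp(-\varepsilon^{-C})&\le\delta(\varepsilon)\le\exp(-c\log^2(1/\varepsilon))&&\text{in case (C)}.
\end{aligned}$$
*In particular, the gap is polynomial in $\varepsilon$ if and only if $\sigma_1\neq\sigma_2$.*

By monotonicity, the lower bounds hold for all $\varepsilon\le1/2$ after enlarging $C$. In cases (A) and (B) the upper and lower bounds have the same shape. In case (C), which contains the generic pair, they do not, and we leave open whether the truth there is quasi-polynomial.

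In case (A) we prove more.

**Theorem 2.** *Suppose $\sigma_1\ne\sigma_2$ and $0<\tau<1$. There is $C_\tau$ such that every $S\subset[0,1]^2$ of measure $\varepsilon>0$ satisfies*
$$\Lambda_{2^{-n}}(S)\ge(1-\tau)\varepsilon^3$$
*for all but at most $C_\tau\log(2/\varepsilon)$ positive integers $n$.*

A square of area $\varepsilon$ shows that the number of exceptional scales is optimal up to the constant.

### Method

Bourgain's argument finds a good scale by pigeonholing $L^2$ energy, which requires $\varepsilon^{-C}$ scales. Using entropy instead, in the spirit of [7, 8], reduces this number to $O(\log(1/\varepsilon))$. That alone does not give a polynomial bound. To make the error in a smoothing inequality negligible on a set of measure $\varepsilon$, consecutive scales would have to differ by a power of $\varepsilon$.

The main new step is Proposition 4: the set on which the errors at $m$ different scales are all large has measure exponentially small in $m$. This is reminiscent of parallel repetition [13]. We prove it by induction in the weak Schatten 4-norm, a relative of the box norm used by Kovač [11]. The induction needs an operator-valued version of the smoothing inequalities of [3, 5, 9], which we prove from scratch.

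Apart from textbook facts, we use only Behrend's construction [1] and, in case (B), the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney [10].

### Conventions

Constants depend only on $P_1,P_2,t_*$ unless indicated otherwise, and $r_0\in(0,1/2)$ is a sufficiently small constant. A *dyadic* number is an integer power of $2$. We write $e(x)=e^{2\pi ix}$ and use $\mathbb E$ for averages.

For an operator $A$, $\|A\|_p$ is the $\ell^p$ norm of its singular values, and $\langle A,B\rangle=\operatorname{tr}AB^*$. We use the inequalities $\|AB\|_1\le\|A\|_2\|B\|_2$ and $\|AB\|_2\le\|A\|_4\|B\|_4$.

All functions are Borel. After discarding a null set, $S$ is a Borel subset of $[0,1)^2$.

## 2. An operator-valued smoothing inequality

**Proposition 3.** *There is $b\ge0$, with $b=0$ in case (A) and $b=\sigma_3-\sigma_1$ in case (B), such that the following holds for $0<r\le r_0$ and $0<\theta\le1$.*

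*Let $R=I\times J$ be a rectangle and $\mathcal H$ a separable real Hilbert space. Let $\alpha,\beta$ be functions on $\mathbb R^2$, vanishing off $R$, whose values are linear maps $\mathbb R^n\to\mathcal H$. Suppose $\|\alpha(x,y)\|_4\le p(y)$ and $\|\beta(x,y)\|_4\le q(x)$, with $p,q$ bounded. Suppose also that at least one of*
$$\Big\|\int_U\alpha(x,y)\,dx\Big\|_4\le\theta r^{\sigma_1+b}p(y),\qquad \Big\|\int_U\beta(x,y)\,dy\Big\|_4\le\theta r^{\sigma_2+b}q(x)\tag{1}$$
*holds for all intervals $U$ and all values of the remaining variable. Then, uniformly in $n$ and $R$,*
$$\mathbb E_{(x,y)\in R}\Big\|\int_1^2\beta(x,y+P_2(rt))\,\alpha(x+P_1(rt),y)^*\,dt\Big\|_2^2\lesssim\theta^{1/280}(\mathbb E_Jp^4)^{1/2}(\mathbb E_Iq^4)^{1/2}.$$

*Proof.* Put $Q_i(t)=r^{-\sigma_i}P_i(rt)$ and $\nu=r^{\sigma_3-\sigma_2}$, so that $Q_2=c_0Q_1+\nu Q_3$. As $r\to0$, each $Q_i$ converges in $C^\infty[1,2]$ to a nonzero multiple of $t^{\sigma_i}$.

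Rescale $x$ by $r^{\sigma_1}$ and $y$ by $r^{\sigma_2}$. This replaces $P_i(rt)$ by $Q_i(t)$, and the factors $\theta r^{\sigma_i+b}$ in (1) by $\theta r^b$. Normalize so that $\iint_Rp^4=\iint_Rq^4=1$. It suffices to show $\mathcal I\lesssim\theta^{1/280}$, where $\mathcal I$ is the integral of the squared norm over $\mathbb R^2$.

**Step 1: linearization.** For $t,s\in[1,2]$ set
$$h=\frac{Q_1(s)-Q_1(t)}\nu,\qquad g=\frac{Q_2(s)-Q_2(t)}\nu .$$
Define the matrix-valued functions
$$A_h(x,y)=\alpha(x,y)^*\alpha(x+\nu h,y),\qquad B_g(x,y)=\beta(x,y)^*\beta(x,y+\nu g).$$
With the Hilbert–Schmidt norm on matrices, both have norm at most $1$ in $L^2(\mathbb R^2)$. Expanding the square, cycling the trace and applying Plancherel's theorem gives
$$\mathcal I=\iint_{[1,2]^2}\iint_{\mathbb R^2}\langle\widehat A_h(\xi,\eta),\widehat B_g(\xi,\eta)\rangle\,e(\phi(t))\,d\xi\,d\eta\,dt\,ds,\tag{2}$$
where
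$$\phi=\xi Q_1-\eta Q_2=\zeta_1Q_1+\zeta_2Q_3,\qquad \zeta=(\xi-c_0\eta,\,-\nu\eta).$$
The inner double integral has modulus at most $1$.

**Step 2: the coordinates $(h,g)$.** Let
$$W=Q_1'Q_3''-Q_1''Q_3',\qquad D=Q_1'(t)Q_3'(s)-Q_1'(s)Q_3'(t).$$
On $[1,2]$ we have $|Q_i'|\asymp1$ and, since $\sigma_1\ne\sigma_3$, also $|W|\asymp1$. The ratio $\rho=Q_3'/Q_1'$ has derivative $W/(Q_1')^2$, so $|D|\asymp|t-s|$. The map $(t,s)\mapsto(h,g)$ has Jacobian of modulus $|D|/\nu$, and
$$\partial_g=\frac{Q_1'(s)\partial_t+Q_1'(t)\partial_s}{D},\qquad \partial_h=-\frac{Q_2'(s)\partial_t+Q_2'(t)\partial_s}{D}.\tag{3}$$

Each nonzero level set of $h$ or of $g$ is the graph of an increasing function $s=s(t)$ over an interval. Along it, the other coordinate has $t$-derivative of size $\asymp|D|$. In particular the map is injective off the diagonal.

We have $g-c_0h=O(1)$, and $h=O(1)$ if $c_0=0$. Hence the image meets every horizontal or vertical strip of width $1$ in a set of diameter $O(1)$. By Schur's test, any kernel supported in the image has operator norm on $L^2(\mathbb R)$ at most a constant times its supremum.

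By (3), $\phi_g=(\zeta_1+\zeta_2\rho(t))/(\rho(s)-\rho(t))$. Therefore
$$\partial_t\phi_g=\frac{W(t)Q_1'(s)\phi'(s)}{D^2},\qquad\partial_s\phi_g=-\frac{W(s)Q_1'(t)\phi'(t)}{D^2},$$
and so
$$\phi_{hg}=\frac{W(t)W(s)}{D^3}\big(\omega(t)-\omega(s)\big),\qquad\omega=\frac{Q_1'Q_2'\phi'}{W}.\tag{4}$$
(The function $\omega$ is a projection of the characteristic curve of Hsu and Lin [9].)

**Step 3: nondegeneracy.** We claim that
$$\omega'=u\cdot(\lambda_1+\lambda_2v),\qquad\lambda:=|(\lambda_1,\lambda_2)|\gtrsim r^{b'}|\zeta|,\tag{5}$$
where $\lambda_1,\lambda_2$ are independent of $t$, and $u\asymp1$, $|v|\lesssim1$, $|v'|\asymp1$ on $[1,2]$. Here $b'\ge0$ is a constant, equal to $0$ in cases (A) and (B). We then define $b=b'+\sigma_3-\sigma_2$.

Consider the rational functions
$$\omega_i=\frac{P_1'P_2'P_i'}{P_1'P_3''-P_1''P_3'},\qquad i=1,3.$$
Their orders at $0$ are $k=\sigma_1+\sigma_2-\sigma_3$ and $\sigma_2$ respectively, and
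$$\omega(t)=\zeta_1r^{-k}\omega_1(rt)+\zeta_2r^{-\sigma_2}\omega_3(rt).$$
In cases (A) and (B) we have $k\notin\{0,\sigma_2\}$. Thus $\omega'=\lambda_1u_1+\lambda_2u_2$ with $|\lambda_i|\asymp|\zeta_i|$, where $u_1\to t^{k-1}$ and $u_2\to t^{\sigma_2-1}$ smoothly as $r\to0$. Take $u=u_1$ and $v=u_2/u_1$.

In case (C) we have $k=0$. The functions $1,\omega_1,\omega_3$ are linearly independent, because for $\zeta\neq0$ the polynomial $P_1'P_2'(\zeta_1P_1'+\zeta_2P_3')$ has larger degree than the denominator $P_1'P_2''-P_1''P_2'$. Choose $c'$ so that $\omega_*=\omega_1-\omega_1(0)-c'\omega_3$ has no $t^{\sigma_2}$ term. Its order $b'$ is then finite, positive and different from $\sigma_2$. Now
$$\omega(t)=\text{const}+(r^{b'}\zeta_1)\,r^{-b'}\omega_*(rt)+(\zeta_2+c'r^{\sigma_2}\zeta_1)\,r^{-\sigma_2}\omega_3(rt),$$
and (5) follows as before.

Let $\bar v=\int_t^suv\big/\int_t^su$. By (4) and (5), $|\phi_{hg}|\gtrsim|\lambda_1+\lambda_2\bar v|$. The derivatives
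$$\partial_t\bar v=\frac{u(t)(\bar v-v(t))}{\int_t^su},\qquad\partial_s\bar v=\frac{u(s)(v(s)-\bar v)}{\int_t^su}$$
both have the sign of $v'$ and size $\asymp1$. So $|d\bar v/dt|\gtrsim1$ along the level sets of $h$ and of $g$. Moreover, if $|\phi_{hg}|<\gamma\lambda$ somewhere and $\gamma$ is small, then $|\lambda_2|\gtrsim\lambda$. Consequently, for every $\gamma>0$,
$$\text{each horizontal or vertical section of }\{(h,g):|\phi_{hg}|<\gamma\lambda\}\text{ has measure }O(\gamma).\tag{6}$$

**Step 4: an oscillatory kernel.** Let $X\ge1$. Choose a smooth $0\le\chi\le1$, compactly supported in $\{(t,s)\in(1,2)^2:|t-s|>1/X\}$, with $|\nabla\chi|\lesssim X$, and equal to $1$ outside a subset of $[1,2]^2$ of measure $O(1/X)$. Regard $w=\chi/|D|$ as a function of $(h,g)$, extended by zero, and put $K_\zeta=w\,e(\phi)$. By (2),
$$\mathcal I=O(1/X)+\nu\iint\!\!\iint K_\zeta(h,g)\langle\widehat A_h,\widehat B_g\rangle\,dh\,dg\,d\xi\,d\eta.\tag{7}$$
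By (3)–(5), on the support of $w$ and with gradients taken in $(h,g)$,
$$w\lesssim X,\qquad|\nabla w|\lesssim X^3,\qquad|\nabla\phi|\lesssim X|\zeta|,\qquad|\nabla\phi_{hg}|\lesssim X^5\lambda.$$

We claim that
$$\|K_\zeta\|_{L^2\to L^2}\lesssim X^6\lambda^{-1/20}.\tag{8}$$
This is clear if $\lambda\le1$. Otherwise, partition the plane into squares of side $\lambda^{-2/5}$.

The squares on which $w$ has a zero together contribute $O(X^3\lambda^{-2/5})$, by Schur's test. The squares contained in $\{w>0,\ |\phi_{hg}|<\lambda^{9/10}\}$ together contribute $O(X\lambda^{-1/10})$, by (6) and Schur's test.

Each remaining square lies in $\{w>0\}$ and contains a point $(h_0,g_0)$ where $|\phi_{hg}|\ge\lambda^{9/10}$. On this square, $K_\zeta$ differs by $O(X^6\lambda^{-1/5})$ from
$$w(h_0,g_0)\,e\big(\phi(h,g_0)+\phi(h_0,g)-\phi(h_0,g_0)+\phi_{hg}(h_0,g_0)(h-h_0)(g-g_0)\big).$$
Schur's test handles these differences. By Plancherel's theorem, the displayed kernel has norm $O(X\lambda^{-9/20})$. There are $O(\lambda^{2/5})$ such squares in each row and column, so these kernels contribute $O(X\lambda^{-1/20})$ in total. This proves (8), which then also holds for Hilbert-space-valued functions.

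**Step 5: conclusion.** Let $Y=\theta^{-1/2}r^{-b'}$. If $|\zeta|>Y$, then $\lambda\gtrsim\theta^{-1/2}$. The variables $h$ and $g$ range over intervals of length $O(1/\nu)$. Hence, by (8) and Cauchy–Schwarz, these frequencies contribute $O(X^6\theta^{1/40})$ to (7).

For $|\zeta|\le Y$, suppose that the first alternative in (1) holds. The primitive
$$\int_0^hA_{h'}(x,y)\,dh'=\nu^{-1}\alpha(x,y)^*\int_x^{x+\nu h}\alpha(x',y)\,dx'$$
has $L^2(\mathbb R^2)$ norm at most $\theta r^b/\nu=\theta r^{b'}$. Integrate by parts in $h$ and use $\|\partial_hK_\zeta\|_{L^2\to L^2}\lesssim X^3Y$. These frequencies contribute $O(X^3\theta^{1/2})$. Under the second alternative, integrate by parts in $g$ instead.

Thus $\mathcal I\lesssim X^{-1}+X^6\theta^{1/40}$. Take $X=\theta^{-1/280}$. ∎

## 3. Errors at different scales multiply

Fix a dyadic $N\ge1$ and $0<\kappa\le\min(r_0,1/N)$. Let $r_1,r_2,\dots$ be dyadic numbers with
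$$r_1\le\kappa,\qquad r_{j+1}\le\kappa r_j^{1+b}.\tag{9}$$
For $i=1,2$ put $\ell^i_j=Nr_j^{\sigma_i}\le1$. Then
$$\ell^i_{j+1}\le\kappa\ell^i_j,\qquad \ell^i_{j+k}\le N\kappa^kr_j^{\sigma_i+b}\quad(k\ge1).\tag{10}$$
Let $E^i_j$ average a function in its $i$-th variable over the dyadic intervals of length $\ell^i_j$, with the other variable fixed. A *level-$j$ rectangle* is a dyadic $\ell^1_j\times\ell^2_j$ rectangle in $[0,1)^2$. For $z$ in a level-$j$ rectangle $R$, define
$$T_j(f_1,f_2)(z)=\int_1^2(f_11_R)(z+P_1(r_jt)e_1)\,(f_21_R)(z+P_2(r_jt)e_2)\,dt.$$

For $k\ge1$, a *$(j,k)$-term* is a function $T_j(f_1,f_2)$, with $f_1,f_2$ real, such that

* $|f_i|\le1$ and $E^i_{j+k+1}f_i=f_i$ for both $i$;
* $E^i_{j+k}f_i=0$ for at least one $i$.

**Proposition 4.** *Given $N$ and $\tau,\vartheta\in(0,1)$, the following holds if $\kappa$ is small enough. Let $F_l$ be a $(j_l,k_l)$-term for $1\le l\le m$, where $j_{l+1}\ge j_l+3k_l$. Then*
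$$\big|\{z\in[0,1)^2:|F_l(z)|>\tau8^{-k_l-1}\text{ for all }l\}\big|\le\vartheta^{k_1+\dots+k_m}.$$

A $(j,k)$-term need not be nearly constant at any prescribed scale, because $f_1$ is arbitrary in $y$ and $f_2$ is arbitrary in $x$. So the proposition does not follow from successive conditioning. We use singular values instead.

Regard a real function $M\in L^2(R)$, where $R=I\times J$, as the kernel of an operator $L^2(J)\to L^2(I)$, with probability measures on $I$ and $J$. Let $s_1(M)\ge s_2(M)\ge\cdots$ be its singular values and set
$$[M]_R=\sup_n n^{1/4}s_n(M).$$
Then $[1]_R=1$ and $|\mathbb E_RM|\le[M]_R$. Also, for any trace class kernel $Z$ on $R$,
$$|\mathbb E_R(MZ)|\le3[M]_R\|Z\|_1^{1/2}\|Z\|_2^{1/2}.\tag{11}$$
Indeed, von Neumann's trace inequality bounds the left side by $[M]_R\sum_n n^{-1/4}s_n(Z)$. For any $a\ge1$ this sum is at most $\sqrt2a^{1/4}\|Z\|_2+a^{-1/4}\|Z\|_1$. Take $a=(\|Z\|_1/\|Z\|_2)^2$.

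Let $F=T_j(f_1,f_2)$ be a $(j,k)$-term and let $j'\ge j+3k$. If $(x,y)$ lies in a level-$j'$ rectangle $R'$ inside the level-$j$ rectangle $R$, put
$$\widetilde F(x,y)=\mathbb E_{(x',y')\in R'}\int_1^2(f_11_R)(x'+P_1(r_jt),y)\,(f_21_R)(x,y'+P_2(r_jt))\,dt.$$
We call $\widetilde F$ the term *frozen at level $j'$*.

Its integrand agrees with that of $F$ unless $x+P_1(r_jt)$ is within $\ell^1_{j'}$ of $\ell^1_{j+k+1}\mathbb Z$, or the analogous event occurs in $y$. We have $|\frac d{dt}P_i(r_jt)|\asymp r_j^{\sigma_i}\ge\ell^i_{j+k+1}$. So these $t$ form a set of measure $O(\sum_i\ell^i_{j'}/\ell^i_{j+k+1})$, and
$$|F-\widetilde F|\lesssim\kappa^k.\tag{12}$$

**Lemma 5.** *For every level-$j$ rectangle $R$ and every bounded real function $M$,*
$$[\widetilde F^2M]_R\lesssim(N\kappa^k)^{1/2240}\max_{R'}[M]_{R'},$$
*where $R'$ runs over the level-$j'$ rectangles in $R$, and the product is pointwise.*

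*Proof.* Write $R=I\times J$ and fix $n$. The singular value decomposition gives real orthonormal systems $(\varphi_l)_{l\le n}$ in $L^2(I)$ and $(\psi_l)_{l\le n}$ in $L^2(J)$ such that $Z(x,y)=\sum_l\varphi_l(x)\psi_l(y)$ satisfies
$$n\,s_n(\widetilde F^2M)\le\mathbb E_R(M\widetilde F^2Z).\tag{13}$$

For a block $R'=I'\times J'$, let $G=G_{I'}:\mathbb R^n\to L^2(I')$ send the $l$-th basis vector to $\varphi_l|_{I'}$. Define $H=H_{J'}$ in the same way from the $\psi_l$. Then $Z|_{R'}$ is the kernel of $GH^*$. Below, all Schatten norms are taken on a block, with its own probability measures, and $\mathbf E$ is the average over blocks. Orthonormality gives
$$\mathbf E\|G\|_2^2=\mathbf E\|H\|_2^2=\mathbf E\|Z\|_2^2=n.$$

Let $K\ge1$. Let $\Pi_{I'}$ be the orthogonal projection of $L^2(I')$ whose null space is spanned by the left singular vectors of $G$ with singular value greater than $K$. This null space has dimension at most $K^{-2}\|G\|_2^2$. The operator $G'=\Pi_{I'}G$ satisfies $\|G'\|_4^4\le K^2\|G\|_2^2$. Define $\Pi_{J'}$ and $H'$ likewise.

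On each block split $Z=Z'+Z''$, where $Z'=G'H'^*=\Pi_{I'}Z\Pi_{J'}$. Then $\|Z''\|_2\le\|Z\|_2$ and $\mathbf E\operatorname{rank}Z''\le2n/K^2$. By Cauchy–Schwarz,
$$\mathbf E\|Z''\|_1\le\sqrt2\,n/K,\qquad\mathbf E\|Z''\|_2^2\le n,\qquad\mathbf E\|Z'\|_1\le n.\tag{14}$$

We claim that, with $\gamma=(N\kappa^k)^{1/280}$,
$$\mathbf E\|\widetilde FZ'\|_2^2\lesssim\gamma K^2n.\tag{15}$$
Identify every $L^2(I')$ and $L^2(J')$ with $\mathcal H=L^2[0,1]$ by an affine change of variable. For $(x,y)\in I'\times J'\subset R$ put
$$\alpha(x,y)=f_1(x,\cdot)\,H'_{J'},\qquad\beta(x,y)=f_2(\cdot,y)\,G'_{I'}.$$
Here $f_1(x,\cdot)$ and $f_2(\cdot,y)$ act by multiplication on $L^2(J')$ and $L^2(I')$ respectively. Set $\alpha=\beta=0$ off $R$. On the block $R'$, the function $\widetilde FZ'$ is the kernel of
$$\mathbb E_{(x',y')\in R'}\int_1^2\beta(x',y'+P_2(r_jt))\,\alpha(x'+P_1(r_jt),y')^*\,dt.$$

Take $p=\|H'_{J'}\|_4$ on $J'$ and $q=\|G'_{I'}\|_4$ on $I'$. Then $\mathbb E_Jp^4\le K^2n$ and $\mathbb E_Iq^4\le K^2n$. If $E^i_{j+k}f_i=0$, the integral of $f_i1_R$ over any interval in direction $i$ has modulus at most $\ell^i_{j+k}$. By (10), hypothesis (1) therefore holds with $r=r_j$ and $\theta=N\kappa^k$. Jensen's inequality and Proposition 3 give (15).

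On each block, $\widetilde F$ is an average of products of a function of $x$ and a function of $y$, both bounded by $1$. Pointwise multiplication by $\widetilde F$ is therefore a contraction for both $\|\cdot\|_1$ and $\|\cdot\|_2$. Apply (11) on each block to the kernels $\widetilde F^2Z''$ and $\widetilde F^2Z'$. By (13)–(15) and Hölder's inequality,
$$n\,s_n(\widetilde F^2M)\lesssim\Big((n/K)^{1/2}n^{1/4}+n^{1/2}(\gamma K^2n)^{1/4}\Big)\max_{R'}[M]_{R'}.$$
For $K=\gamma^{-1/4}$ the bracket equals $2\gamma^{1/8}n^{3/4}$. Divide by $n^{3/4}$ and take the supremum over $n$. ∎

*Proof of Proposition 4.* Put $j_{m+1}=j_m+3k_m$ and freeze each $F_l$ at level $j_{l+1}$. Apply Lemma 5 for $l=m,m-1,\dots,1$, with $M=\prod_{l'>l}\widetilde F_{l'}^2$. This gives
$$\int_{[0,1)^2}\prod_l\widetilde F_l^2\le\max_{R\text{ of level }j_1}\Big[\prod_l\widetilde F_l^2\Big]_R\le\prod_lC(N\kappa^{k_l})^{1/2240}.$$
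For small $\kappa$, (12) shows that $|\widetilde F_l|>\tau8^{-k_l-2}$ on the set in question. By Chebyshev's inequality, its measure is at most
$$\prod_lC\tau^{-2}64^{k_l+2}(N\kappa^{k_l})^{1/2240}.$$
If $\kappa$ is small in terms of $N,\tau,\vartheta$, then the $l$-th factor is at most $\vartheta^{k_l}$. ∎

## 4. An entropy lemma

In this section $\tau\le1/2$ is dyadic, and the $\ell^i_j\le1$ are arbitrary dyadic lengths with $\ell^i_{j+1}\le\tau\ell^i_j$. The operators $E^i_j$ are defined as before.

Let $|S|=\varepsilon>0$, let $\mu$ be normalized Lebesgue measure on $S$, and put $m^i_j=E^i_j1_S$. Then $m^i_j>0$ almost everywhere on $S$, and
$$\int_S1/m^i_j=|\{m^i_j>0\}|\le1.\tag{16}$$

**Lemma 6.** *There are functions $a^i_j\ge0$, vanishing where $m^i_j$ does, which satisfy*
$$m^i_ja^i_j\le1_S,\qquad E^i_{j+k}a^i_j\le2^k\quad(k\ge1),\tag{17}$$
*and have the following property. For $\eta>0$, let $\Gamma_j$ be the set of $z=(z_1,z_2)\in S$ such that, for both $i$,*
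$$\operatorname{dist}(z_i,\ell^i_j\mathbb Z)\ge\tau\ell^i_j,\qquad E^i_j\big|E^i_{j+1}a^i_j-1\big|(z)\le\eta.\tag{18}$$
*Then $\mu(\Gamma_j)\ge1-5\tau$ for all but $O_{\tau,\eta}(\log(1/\varepsilon))$ values of $j$.*

*Proof.* Fix $i$ and omit it from the notation. Put
$$S_j=\{z\in S:m_j(z)>0,\ m_{j+k}(z)\le2^km_j(z)\text{ for all }k\ge1\},\qquad a_j=1_{S_j}/m_j.$$
Then (17) is immediate.

Let $q_j=m_j/m_{j+1}$ on $S$. Telescoping, Jensen's inequality and (16) give
$$\sum_j\int\log(1/q_j)\,d\mu\le\int\log(1/m_1)\,d\mu\le\log(1/\varepsilon).$$
The $j$-th summand is the relative entropy of the probability density $m_{j+1}/\varepsilon$ with respect to $m_j/\varepsilon$. By Pinsker's inequality,
$$\sum_j\big(\varepsilon^{-1}\|m_{j+1}-m_j\|_{L^1}\big)^2\le2\log(1/\varepsilon).$$

Let $\Theta(q)=q-1-\log q\ge0$. Since $\int q_j\,d\mu\le1$, we also have $\sum_j\int\Theta(q_j)\,d\mu\le\log(1/\varepsilon)$.

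For almost every $z\in S\setminus S_j$, there is an interval $[j,j+k)$ of indices $l$ on which the average of $\log(1/q_l(z))$ exceeds $\log2$. The function $x\mapsto\Theta(e^{-x})$ is convex, and is increasing for $x\ge0$. So the average of $\Theta(q_l(z))$ on that interval exceeds $\Theta(1/2)>1/6$.

For fixed $z$, select such intervals greedily from the left. They are disjoint and cover $\{j:z\notin S_j\}$. This set therefore has at most $6\sum_l\Theta(q_l(z))$ elements. Integrating,
$$\sum_j\mu(S\setminus S_j)\le6\log(1/\varepsilon).$$
Hence the numbers $\Delta_j=\varepsilon^{-1}\|m_{j+1}-m_j\|_{L^1}+\mu(S\setminus S_j)$ satisfy $\sum_j\Delta_j^2\le16\log(1/\varepsilon)$.

Now
$$\int E_j|E_{j+1}a_j-1|\,d\mu=\varepsilon^{-1}\|E_{j+1}1_{S_j}-m_j\|_{L^1}\le\Delta_j.$$
So the second condition in (18) fails on a set of $\mu$-measure at most $\Delta_j/\eta$. Up to a null set, the set $B$ where the first condition fails is a union of dyadic strips of width $\ell_{j+1}$. Thus
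$$\mu(B)=\varepsilon^{-1}\int_Bm_{j+1}\le2\tau+\Delta_j.$$
Combining the two directions gives $\mu(S\setminus\Gamma_j)\le4\tau+(1+\eta^{-1})(\Delta^1_j+\Delta^2_j)$, and the lemma follows. ∎

## 5. Theorem 2 and the lower bounds in cases (A) and (C)

The next result holds in all three cases.

**Theorem 7.** *For every $0<\tau<1$ there are $\kappa>0$ and $C_\tau$ with the following property. Let $|S|=\varepsilon>0$, and let $r_1,\dots,r_L$ be dyadic numbers satisfying (9), with $L\ge C_\tau\log(2/\varepsilon)$. Then $\Lambda_{r_j}(S)\ge(1-\tau)\varepsilon^3$ for some $j\le L$.*

*Proof.* It suffices to treat small dyadic $\tau$ and to obtain the factor $1-29\tau$. Extend the sequence to an infinite one satisfying (9). We choose parameters in the following order:

1. $N\ge1$ is dyadic, with $|P_i(rt)|<\tau Nr^{\sigma_i}$ for $r\le r_0$, $t\in[1,2]$ and $i=1,2$.
2. $\eta$ is a small constant multiple of $\tau/N$.
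3. $\vartheta=e^{-3/\tau}/3$.
4. $\kappa\le\min(\tau,r_0,1/N)$ is small enough for Proposition 4.

Apply Lemma 6 with $\ell^i_j=Nr_j^{\sigma_i}$, and put
$$U_{j,k}=T_j(E^1_{j+k}a^1_j,\,E^2_{j+k}a^2_j).$$
The function $a^i_j$ is bounded on each dyadic segment of length $\ell^i_j$ in direction $i$. By Lebesgue differentiation and dominated convergence, $U_{j,k}\to T_j(a^1_j,a^2_j)$ pointwise as $k\to\infty$.

**The main term.** If $z\in\Gamma_j$, then the points $z+P_i(r_jt)e_i$ lie in the level-$j$ rectangle of $z$. We have $uv\ge1-|u-1|-|v-1|$ for $u,v\ge0$, and $|\frac d{dt}P_i(r_jt)|\asymp\ell^i_j/N$. So (18) gives
$$U_{j,1}(z)\ge1-O(N\eta)\ge1-\tau\qquad(z\in\Gamma_j).\tag{19}$$

**The errors.** Changing one argument at a time and using (17), we can write
$$U_{j,k+1}-U_{j,k}=4^{k+1}(F^1_{j,k}+F^2_{j,k}),$$
where each $F^i_{j,k}$ is a $(j,k)$-term. Let $\Omega_j$ be the set on which $|F^i_{j,k}|>\tau8^{-k-1}$ for some $i$ and some $k\ge1$. Then
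$$|T_j(a^1_j,a^2_j)-U_{j,1}|\le\tau\quad\text{off }\Omega_j.\tag{20}$$

Let $\mathcal N=\sum_{j\le L}1_{\Omega_j}$. Given $z$, let $j_1$ be the least $j\le L$ with $z\in\Omega_j$, and let $(i_1,k_1)$ witness this. Let $j_2$ be the least such $j$ with $j\ge j_1+3k_1$, and continue in the same way. This produces a possibly empty chain with $\mathcal N(z)\le3\sum_lk_l$. Summing the estimate of Proposition 4 over all possible chains gives
$$\int_{[0,1)^2}e^{\mathcal N/\tau}\le\Big(1+2\sum_{k\ge1}(e^{3/\tau}\vartheta)^k\Big)^L=2^L.$$
By Jensen's inequality, provided $L\ge\log(1/\varepsilon)$,
$$\sum_{j\le L}\mu(\Omega_j)=\int\mathcal N\,d\mu\le\tau\log(2^L/\varepsilon)\le2\tau L.$$
Hence $\mu(\Omega_j)\le4\tau$ for at least $L/2$ values of $j\le L$.

**Conclusion.** If $C_\tau$ is large, Lemma 6 shows that one of these $j$ also has $\mu(\Gamma_j)\ge1-5\tau$. The set $S'=\Gamma_j\setminus\Omega_j$ then has measure at least $(1-9\tau)\varepsilon$. For $z\in S'$, (17), (19) and (20) give
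$$\int_1^21_S(z+P_1(r_jt)e_1)\,1_S(z+P_2(r_jt)e_2)\,dt\ge(1-2\tau)\,m^1_j(z)\,m^2_j(z).$$
By Hölder's inequality and (16) (compare [5, Lemma 5.1]),
$$|S'|^3\le\int_{S'}m^1_jm^2_j\cdot\int_S\frac1{m^1_j}\cdot\int_S\frac1{m^2_j}\le\int_{S'}m^1_jm^2_j.$$
Therefore $\Lambda_{r_j}(S)\ge(1-2\tau)(1-9\tau)^3\varepsilon^3\ge(1-29\tau)\varepsilon^3$. ∎

*Proof of Theorem 2.* Here $b=0$. List the exceptional $n$ in increasing order and keep every $\lceil\log_2(1/\kappa)\rceil$-th one. The corresponding numbers $2^{-n}$ satisfy (9). By Theorem 7 there are only $O_\tau(\log(2/\varepsilon))$ of them. ∎

*Lower bound in case (A).* Theorem 2 gives some $n\lesssim\log(2/\varepsilon)$ with $2^{1-n}\le t_*$ and $\Lambda_{2^{-n}}(S)>0$. Hence $\delta(\varepsilon)\ge\varepsilon^C$. ∎

*Lower bound in case (C).* For a sufficiently large integer constant $M$, the numbers $r_j=2^{-M^j}$ satisfy (9) and $2r_1\le t_*$. Theorem 7 gives $\Lambda_{r_j}(S)>0$ for some $j\lesssim\log(2/\varepsilon)$. Hence $\delta(\varepsilon)\ge\exp(-\varepsilon^{-C})$. ∎

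## 6. The lower bound in case (B)

Write $\sigma=\sigma_1=\sigma_2$, and let $|S|=\varepsilon\le1/2$. At scale $r$, the curve $(P_1,P_2)$ deviates from a line by about $r^{\sigma_3}$. Since $\sigma+b=\sigma_3$, Proposition 3 starts to gain at this same length. This lets us transfer linear corners to curved ones.

We use [10, Theorem 1.1]. It states that if $G$ is a finite abelian group and $A\subset G^2$ contains no triple $(x,y),(x+d,y),(x,y+d)$ with $d\ne0$, then
$$|A|\le|G|^2\exp(-c(\log|G|)^{1/600}).$$
It follows that there is an integer $M$, with $1/\varepsilon\le M\le\exp(C\log^{600}(1/\varepsilon))$, such that every $A\subset\{1,\dots,M\}^2$ of density at least $\varepsilon/36$ contains such a triple with $d>0$. To see this, take $G=\mathbb Z/4M\mathbb Z$ and apply the theorem to a centrally symmetric set $A\cap(v-A)$ of density $\gtrsim\varepsilon^2$.

**A regular subset.** Let $K\in[M^{C_0},2M^{C_0})$ be dyadic, where the large constant $C_0$ is chosen last. Apply Lemma 6 with $\tau=1/16$, a small constant $\eta$, and
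$$\ell^1_j=\ell^2_j=\ell_j:=K^{-j\sigma_3}.$$
We obtain $j$ with $\sigma\le j\lesssim\log(1/\varepsilon)$ and $\mu(\Gamma_j)\ge11/16$. Since $|S\cap\{m^i_j<\varepsilon/16\}|\le\varepsilon/16$, the set
$$S'=\{z\in\Gamma_j:m^1_j(z),\,m^2_j(z)\ge\varepsilon/16\}$$
has measure at least $\varepsilon/2$.

**Linear corners.** We use Varnavides' averaging argument [14]. Let $V(u)$ be the measure of
$$\{z\in S':z+ue_1\in S',\ z+c_0ue_2\in S'\}.$$
Suppose $M|u|\max(1,|c_0|)\le1$. For $z\in[-1,2]^2$, consider the density of the set of $(p,q)\in\{1,\dots,M\}^2$ with $z+(pu,c_0qu)\in S'$. Its integral over $z$ is $|S'|$. So this density is at least $\varepsilon/36$ on a set of measure at least $\varepsilon/4$. Hence
$$M^2\sum_{d=1}^MV(du)\ge\varepsilon/4.$$

Put $s=K^{-j-1/2}$. Integrate this inequality against $du/|u|$ over $s^\sigma\le|u|\le2s^\sigma$, where $u$ has the sign that $P_1$ takes just to the right of $0$. We find that the integral of $V(u)/|u|$ over $s^\sigma\le|u|\le2Ms^\sigma$, with the same sign, is $\gtrsim\varepsilon M^{-3}$. Substitute $u=P_1(t)$ and pigeonhole among $O(\log M)$ dyadic ranges of $t$. This gives $r$ with $s\lesssim r\lesssim Ms$ and
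$$\int_1^2V(P_1(rt))\,dt\gtrsim M^{-5}.\tag{21}$$
For large $C_0$ we have $2r\le\min(r_0,t_*)$. Since $j\ge\sigma$ and $\sigma_3\ge\sigma+1\ge2$, we also have
$$\ell_j\lesssim r^\sigma,\qquad r^{\sigma_3}\lesssim(MK^{-1/2})^{\sigma_3}\ell_j,\qquad\ell_{j+1}\lesssim K^{-1}r^{\sigma_3}.\tag{22}$$

**Passing to the curve.** Let $\Delta=c_1\ell_jr^{-\sigma}\le1$, where $c_1$ is a small constant independent of $\eta$. If $t,t_0\in[1,2]$ and $|t-t_0|\le\Delta$, then (22) gives, for large $C_0$,
$$|P_1(rt)-P_1(rt_0)|<\ell_j/16,\qquad|P_2(rt)-c_0P_1(rt_0)|<\ell_j/16.$$

Suppose that $z$ is counted by $V(P_1(rt_0))$. By (18), for these $t$ the point $z+P_i(rt)e_i$ stays in one dyadic segment of length $\ell_j$ in direction $i$, and this segment contains a point of $S'$. By (17) and (18), on that segment
$$m^i_{j+1}\ge m^i_j\,E^i_{j+1}a^i_j\ge\varepsilon/32$$
outside a set of length at most $2\eta\ell_j$. The exceptional $t$ have total measure $O(\eta\ell_jr^{-\sigma})$, which is at most $\Delta/2$ if $\eta$ is small. Thus the function
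$$\Phi(z,t)=1_S(z)\,m^1_{j+1}(z+P_1(rt)e_1)\,m^2_{j+1}(z+P_2(rt)e_2)$$
has integral $\gtrsim\Delta\varepsilon^2$ over $\{t\in[1,2]:|t-t_0|\le\Delta\}$. Integrating in $z$ and $t_0$ and using (21), we obtain
$$\int\!\!\int_1^2\Phi\,dt\,dz\gtrsim M^{-7}.$$

Finally, apply Proposition 3, with $n=1$, $\mathcal H=\mathbb R$ and $R=[0,1)^2$, to the pairs $(1_S-m^1_{j+1},\,1_S)$ and $(m^1_{j+1},\,1_S-m^2_{j+1})$. By (22) we may take $\theta\lesssim K^{-1}$. Cauchy–Schwarz then gives
$$\Big|\Lambda_r(S)-\int\!\!\int_1^2\Phi\,dt\,dz\Big|\lesssim K^{-1/560}.$$
For large $C_0$ it follows that $\Lambda_r(S)>0$. Since $r\gtrsim K^{-j-1}\ge\exp(-C\log^{601}(1/\varepsilon))$, the lower bound follows. ∎

## 7. The upper bounds

On $(0,t_*]$ we have $\max(|P_1(t)|,|P_2(t)|)\gtrsim t^{\min(\sigma_1,\sigma_2)}$. Taking $S$ to be a square of area $\varepsilon$ gives $\delta(\varepsilon)\le\varepsilon^c$ for small $\varepsilon$. This settles case (A).

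Now suppose $\sigma_1=\sigma_2=\sigma$, and put $q=1+1/(2\sigma)$. Let $s_0$ be a small constant. For $0<s\le s_0$ put
$$\ell=|P_1(s^q)|\asymp s^{\sigma+1/2},\qquad M=\lceil|P_1(s)|/\ell\rceil\asymp s^{-1/2}.$$
Since $\sigma_3\ge\sigma+1$, every $t\in[s^q,s]$ satisfies
$$1\le|P_1(t)|/\ell\le M,\qquad|P_3(t)/c_0|\le\ell/10.\tag{23}$$

By Behrend's theorem [1], there is a set $B\subset\{1,\dots,M\}$ with no nontrivial three-term progression and with $|B|\ge M\exp(-C\sqrt{\log M})$. The periodic set
$$\mathcal A_s=\ell\,\big(B+2M\mathbb Z+[0,\tfrac1{10}]\big)$$
has density at least $\exp(-C\sqrt{\log(1/s)})$.

Let $\pi(x,y)=x-y/c_0$. We claim that $\pi^{-1}(\mathcal A_s)$ contains no corner with gap $t\in[s^q,s]$. Such a corner would project to
$$v,\qquad v+P_1(t),\qquad v-P_1(t)-P_3(t)/c_0.$$
Write these three numbers as $\ell(n_i+\epsilon_i)$ for $i=0,1,2$, with $n_i\in B+2M\mathbb Z$ and $0\le\epsilon_i\le1/10$. By (23), $|n_1+n_2-2n_0|\le3/10$, so $n_1+n_2=2n_0$.

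The representatives of the $n_i$ in $B$ satisfy the same equation modulo $2M$, and hence in $\mathbb Z$. They are therefore equal. Thus $P_1(t)/\ell$ is within $1/10$ of $2M\mathbb Z$, which contradicts (23). This proves the claim.

Let $s_k=s_0^{q^k}$. Fix a square $S_0\subset[0,1]^2$ so small that it contains no corner with gap in $[s_0,t_*]$. Choose $v_k$ independently and uniformly from a period of $\mathcal A_{s_k}$, and put
$$S=S_0\cap\bigcap_{0\le k<m}\pi^{-1}(\mathcal A_{s_k}+v_k).$$
This set contains no corner with gap in $[s_m,t_*]$. Its expected measure is at least
$$|S_0|\exp\Big(-C\sum_{k<m}q^{k/2}\Big)\ge\exp(-C'q^{m/2}).$$
Take the largest $m$ for which the right side is at least $\varepsilon$. Then $q^m\gtrsim\log^2(1/\varepsilon)$, and so
$$\delta(\varepsilon)\le s_m\le\exp(-c\log^2(1/\varepsilon)).$$
This completes the proof of Theorem 1. ∎
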